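\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\sn}[1]{\lceil #1\rceil}
\newcommand{\cU}{\mathcal U}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cD}{\mathcal D}

\title{A Short Proof of the Gevrey Well-Posedness of the Compressible Boundary Layer Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wang and Zhao recently showed that the two-dimensional compressible boundary layer equations, which couple a viscous layer to a thermal layer, are locally well posed for data of Gevrey class 2 in the tangential variable. We give a shorter, self-contained proof of their theorem, with the same function spaces and the same Gevrey radius. It rests on one energy estimate for the linearized system, taken in a norm so weak that the coefficients act as bounded multipliers. This estimate yields the a priori bounds, the convergence of approximate solutions, and uniqueness. No paradifferential calculus is needed.
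\end{abstract}

\tableofcontents

\section{Introduction}

We consider the following boundary layer problem for $t>0$, $x\in\R$, $y>0$:
\begin{equation}\label{eq:main}
\left\{
\begin{aligned}
&u_t+uu_x+vu_y=(\theta+\theta^E)u_{yy},\\
&\theta_t+u\theta_x+v\theta_y=(\theta+\theta^E)(\theta_{yy}+u_y^2),\\
&u_x+v_y=\theta_{yy}+u_y^2,\\
&u=v=\theta_y=0\ \text{ at }y=0,\qquad (u,\theta)\to0\ \text{ as }y\to+\infty,\\
&(u,\theta)|_{t=0}=(u_0,\theta_0).
\end{aligned}
\right.
\end{equation}
Here $u$ and $v$ are the velocity components along and across the wall, $\theta^E>0$ is a constant, and $\theta+\theta^E$ is the temperature. Liu, Wang and Yang \cite{LWY} obtained \eqref{eq:main} from the non-isentropic Navier--Stokes equations by letting the viscosity and the heat conductivity vanish at the same rate.

As in the incompressible Prandtl equation, the normal velocity $v$ costs one tangential derivative. For that equation the loss can be avoided when $u$ is monotone in $y$ \cite{OS,AWXY,MW}, or compensated by analyticity \cite{SC,ZZ,IV}. For general data, the instability found by G\'erard-Varet and Dormy \cite{GD} singles out the Gevrey class 2. Gevrey solutions were first constructed near non-degenerate critical points \cite{GM,LY}. Dietert and G\'erard-Varet \cite{DG} then reached the class 2 with no structural condition. Li, Masmoudi and Yang \cite{LMY} simplified their proof and extended it to three dimensions, and small solutions were shown to be global in \cite{WWZ}.

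For compressible layers in which the density is prescribed by the outer flow, see \cite{WXY,QL} and the references there. The coupled problem \eqref{eq:main} was solved for monotone data in \cite{LWY}. Wang and Zhao treated analytic data and then, in \cite{WZ}, data of Gevrey class 2. To our knowledge, \cite{WZ} contains the only earlier proof of the Gevrey result.

Our purpose is to give a simpler one. Write $U=(u,\theta)$, $\jp\xi=(1+\xi^2)^{1/2}$, and
\begin{equation}\label{eq:norm}
\Psi(t,y)=\frac{y^2}{16\theta^E(1+t)},\qquad
\|f\|_{\sigma,r}=\big\|e^{\Psi}\jp\xi^{\sigma}e^{r\jp\xi^{1/2}}\hat f(\xi,y)\big\|_{L^2(\R\times\R_+)},
\end{equation}
where $\hat f$ is the Fourier transform in $x$. In the notation of \cite{WZ}, this is the $H^{\sigma,0}_\Psi$ norm of $e^{r\jp{D_x}^{1/2}}f$. The Gevrey radius in \cite{WZ} is $\delta-\gamma\mu(t)$, where
\begin{equation}\label{eq:mu}
\dot\mu=\cG(t,\delta-\gamma\mu),\qquad \mu(0)=0 .
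\end{equation}
The function $\cG(t,r)$ is an explicit polynomial in norms $\|\cdot\|_{\sigma,r}$ of $U(t)$ and its normal derivatives, with nonnegative coefficients that are continuous in $t$. We allow any polynomial of this kind such that, for $t\le1$,
\begin{equation}\label{eq:G}
1+\|U_{yyy}\|_{\frac32,r}\le\cG(t,r)\le
C\Big(1+\sum_{j=0}^2\|\partial_y^jU\|_{s+1-j,r}\Big)^4\big(1+\|U_{yyy}\|_{s-1,r}\big).
\end{equation}
The one used in \cite{WZ} satisfies \eqref{eq:G}, as can be read off from its definition.

\begin{theorem}[{\cite[Theorem 1.1]{WZ}}]\label{thm:main}
Let $\delta>0$ and $s>\frac52$. There is $\epsilon\in(0,\theta^E)$, depending only on $s,\delta,\theta^E$, with the following property. Suppose that $u_0=\partial_y\theta_0=0$ at $y=0$, that $\|\partial_y\theta_0\|_{s,\delta}\le\epsilon$, and that
\begin{equation}\label{eq:data}
K:=\|u_0\|_{s+\frac32,\delta}+\|\theta_0\|_{s+1,\delta}+\|\partial_yU_0\|_{s,\delta}+\|\partial_y^2U_0\|_{s-1,\delta}<\infty .
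\end{equation}
Then there are $\gamma,T>0$ and a solution $U$ of \eqref{eq:main} on $[0,T]$ such that
\begin{equation}\label{eq:class}
\|\partial_y^jU\|_{s+1-j,r(t)}\in L^\infty(0,T),\qquad
\|\partial_y^{j+1}U\|_{s+1-j,r(t)}\in L^2(0,T),\qquad j=0,1,2,
\end{equation}
where $r(t)=\delta-\gamma\mu(t)\ge\delta/2$ and $\mu$ solves \eqref{eq:mu}. Any solution with the same data on an interval $[0,T']\subset[0,T]$ that satisfies \eqref{eq:class} there with some positive constant radius coincides with $U$.
\end{theorem}

\begin{remark}
The two conditions at $y=0$ are implicit in \cite{WZ}. They are necessary for a solution in the class \eqref{eq:class} to exist.
\end{remark}

The cancellation behind the theorem is not new. If $(f_1,f_2,g)$ is a variation of $(u,\theta,v)$, the linearized system has the form
\[
Lf+gU_y=F,\qquad g_y+\partial_xf_1=\partial_y^2f_2+H,
\]
with $L=\partial_t+u\partial_x+v\partial_y-(\theta+\theta^E)\partial_y^2$. Solve $L\eta=-g$, and put $\cU=\eta_y$ and $(\lambda,\varphi)=f-\eta U_y$. Up to terms of lower order,
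\[
L(\lambda,\varphi)=F,\qquad L\cU=\partial_x\lambda-\partial_y^2f_2 .
\]
If $\lambda$ is measured with half a derivative more than $\cU$, only half a derivative is lost, and a decreasing Gevrey radius pays for it. The functions $\cU$ and $\lambda$ come from \cite{LMY}, which builds on the linear estimate of \cite{DG}. The function $\varphi$, and the use of its dissipation to control $\partial_y^2f_2$, come from \cite{WZ}.

In \cite{WZ} these functions are attached to $f=U_x$ and estimated at top order by means of paraproducts. The three resulting energy identities contain 9, 19 and 21 terms, and existence and uniqueness are then outlined by analogy with the analytic case. We change the argument in three ways.
\begin{enumerate}[label=(\Roman*)]
\item We apply all $s+1$ tangential derivatives \emph{before} introducing the auxiliary functions, and leave only the exponential weight in the norm. The unknown $f=\jp{\partial_x}^{s+1}U$ then has Sobolev index $0$, while the coefficients have index at least $s-1>\frac32$. They act as bounded multipliers, so ordinary products suffice.
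\item The error made in this step is a Leibniz remainder, which obeys the same bound as a product. The only troublesome remainder needs an extra quarter of a derivative on $u_y$. By interpolation, \eqref{eq:data} already provides it.
\item We approximate \eqref{eq:main} by truncating the symbol of $\partial_x$. This keeps the cancellation intact. The same linear estimate, applied to a difference of solutions, then gives both convergence and uniqueness.
\end{enumerate}
The tools are standard. The solution-dependent radius goes back to Chemin \cite{Ch} and was used for the Prandtl equation in \cite{ZZ}. The weighted Poincar\'e inequality is from \cite{IV}; see also \cite{WWZ}. Lemma \ref{lem:prod} contains elementary versions of the fractional Leibniz rule of \cite{KPV}, of the Gevrey transport estimate of \cite{LO}, and of the improved triangle inequality used in \cite{BM}. We prove all of these in the form needed.

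Section 2 collects the norms and basic inequalities. Section 3 contains the linear estimate and its two applications, and Section 4 proves Theorem \ref{thm:main}.

Throughout, functions are real valued and $t\in[0,1]$. Constants $C$ depend only on $s,\delta,\theta^E$. Constants $C_M$ may also depend on the bound $M$ introduced in Section 3, but never on the parameters $\gamma$ and $N$ below.

\section{Preliminaries}

\subsection{Functional spaces}

For a function of $x$, let $|a|_{\sigma,r}=\|\jp\xi^\sigma e^{r\jp\xi^{1/2}}\hat a\|_{L^2}$. For a function of $(x,y)$ we use \eqref{eq:norm} and the unweighted norm
\[
\sn f_{\sigma,r}=\sup_{y>0}|f(\cdot,y)|_{\sigma,r}.
\]
On a time interval $I=[t_0,t_1]$ we work with a radius
\begin{equation}\label{eq:rho}
\rho(t)=\rho(t_0)-\gamma\nu(t)\in[0,\delta],\qquad \gamma\ge0,\quad\nu(t_0)=0,\quad 1\le\dot\nu\in L^1(I).
\end{equation}
When the radius is omitted from a norm, it is $\rho(t)$. The real inner products of $|\cdot|_\sigma$ and $\|\cdot\|_\sigma$ are denoted by $(\cdot,\cdot)_\sigma$ and $\jp{\cdot,\cdot}_\sigma$.

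\begin{definition}
We set
\begin{gather*}
\|f\|_{L^2_\sigma}^2=\int_I\|f\|_\sigma^2\,dt,\qquad
\|f\|_{L^*_\sigma}^2=\int_I\dot\nu^{-1}\|f\|_\sigma^2\,dt,\\
E_\sigma[f]=\sup_I\|f\|_\sigma+\Big(\gamma\int_I\dot\nu\|f\|_{\sigma+\frac14}^2\,dt\Big)^{1/2}+\|f_y\|_{L^2_\sigma}.
\end{gather*}
\end{definition}

Since $\dot\nu\ge1$, for $\gamma>0$ we have
\begin{equation}\label{eq:small}
\|f\|_{L^*_\sigma}\le\|f\|_{L^2_\sigma},\qquad
\|f\|_{L^2_{\sigma+1/4}}\le\gamma^{-1/2}E_\sigma[f],\qquad |I|\le\delta/\gamma .
\end{equation}

\begin{lemma}\label{lem:y}
If $\|f\|_{0,0}<\infty$, then
\[
\Big\lceil\int_0^yf\Big\rceil_\sigma\le C\|f\|_\sigma,\qquad
\sn f_\sigma+\|f\|_\sigma+\|\Psi_yf\|_\sigma\le C\|f_y\|_\sigma .
\]
\end{lemma}

\begin{proof}
The two bounds on suprema follow from the Cauchy--Schwarz inequality, since $e^{-\Psi}\in L^2(\R_+)$. For $f$ of bounded support in $y$, an integration by parts gives
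\[
\Psi_{yy}\|f\|_\sigma^2+2\|\Psi_yf\|_\sigma^2=-2\jp{\Psi_yf,f_y}_\sigma .
\]
As $\Psi_{yy}\ge1/(16\theta^E)$, this proves the other two bounds. The general case follows by truncation.
\end{proof}

\subsection{Product estimates}

For $1\le N\le\infty$, let $D=D_N$ be the multiplier in $x$ with symbol $id(\xi)$, where
\[
d(\xi)=\max\{-N,\min\{\xi,N\}\}.
\]
Thus $D_\infty=\partial_x$, the operator $D_N$ is bounded for finite $N$, and $d$ is always odd and 1-Lipschitz. Let $J$ be the multiplier with symbol $\jp\xi^{s+1}$, and put
\[
B(a,b)=J(ab)-a\,Jb-b\,Ja .
\]

\begin{lemma}\label{lem:prod}
For functions $a,b$ of $x$ and any radius $\rho\in[0,\delta]$,
\begin{align}
|ab|_\sigma&\le C\big(|a|_\sigma|b|_{s-1}+|a|_{s-1}|b|_\sigma\big), &&0\le\sigma\le s+2,\label{eq:p1}\\
|B(a,b)|_{\sigma-s}&\le C\big(|a|_\sigma|b|_{s-1}+|a|_{s-1}|b|_\sigma\big), &&s\le\sigma\le s+1,\label{eq:p2}\\
|ab|_\sigma&\le C|a|_{s-1}|b|_\sigma,\qquad |[D,a]b|_\sigma\le C|a|_s|b|_\sigma, &&0\le\sigma\le1,\label{eq:p3}\\
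|ab|_{\frac14}&\le C\big(|a|_{1,\rho/2}|b|_{\frac14}+|a|_{s-1}|b|_0\big),\label{eq:p4}\\
|(aDb,b)_\sigma|&\le C|a|_s|b|_{\sigma+\frac14}^2, &&0\le\sigma\le1.\label{eq:p5}
\end{align}
\end{lemma}

\begin{proof}
Let $w(\xi)=e^{\rho\jp\xi^{1/2}}$, so that $w(\xi_1+\xi_2)\le w(\xi_1)w(\xi_2)$. Since $s>\frac52$, we have $\|\jp\xi w\hat a\|_{L^1}\le C|a|_{s-1}$. Each estimate therefore follows from Young's inequality and a pointwise bound on a symbol. Let $\xi_1,\xi_2$ be the frequencies of $a,b$, and let $\xi=\xi_1+\xi_2$.

For \eqref{eq:p1}, use $\jp\xi^\sigma\le C(\jp{\xi_1}^\sigma+\jp{\xi_2}^\sigma)$. For \eqref{eq:p2}, we may assume $|\xi_1|\le|\xi_2|$ by symmetry, and then
\[
\big|\jp\xi^{s+1}-\jp{\xi_1}^{s+1}-\jp{\xi_2}^{s+1}\big|\le C\jp{\xi_1}\jp{\xi_2}^s .
\]
For \eqref{eq:p3}, use $\jp\xi^\sigma\le C\jp{\xi_1}\jp{\xi_2}^\sigma$ and $|d(\xi)-d(\xi_2)|\le|\xi_1|$.

In \eqref{eq:p4}, the region $|\xi_1|\le|\xi_2|$ gives the first term, because there $\jp\xi^{1/2}\le\jp{\xi_2}^{1/2}+\frac12\jp{\xi_1}^{1/2}$. Its complement gives the second term, because there $\jp\xi^{1/4}\le C\jp{\xi_1}$.

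For \eqref{eq:p5}, let $m=\jp\cdot^\sigma w$. Up to a constant factor, symmetrization gives
\[
(aDb,b)_\sigma=i\iint\big(m(\xi)^2d(\xi_2)-m(\xi_2)^2d(\xi)\big)\,\hat a(\xi-\xi_2)\,\hat b(\xi_2)\,\overline{\hat b(\xi)}\,d\xi_2\,d\xi .
\]
By symmetry it suffices to treat $|\xi_2|\le|\xi|$. We have $|(\log m)'|\le C\jp\cdot^{-1/2}$ and $m(\xi)\le Cm(\xi_1)m(\xi_2)$. Hence the expression in parentheses is at most
\[
Cm(\xi)^2|\xi_1|\jp{\xi_2}^{1/2}\le
C\,\jp{\xi_1}^2w(\xi_1)\cdot\jp{\xi_2}^{1/4}m(\xi_2)\cdot\jp\xi^{1/4}m(\xi)
\]
in absolute value, and \eqref{eq:p5} follows.
\end{proof}

For functions of $(x,y)$, we apply this lemma at each $y$. In every term of the result, one factor is then estimated in $\|\cdot\|$ and the others in $\sn\cdot$.

\subsection{Estimates on the heat equation}

\begin{lemma}\label{lem:heat}
Consider on $I$ the equation
\[
f_t=\partial_y(\theta^Ef_y+G)+F,
\]
with either $f=0$ or $\theta^Ef_y+G=0$ at $y=0$, in the weak sense. Assume that $\|f(t_0)\|_\sigma$ and $\|G\|_{L^2_\sigma}$ are finite. Assume also that $F\in L^2_\sigma$, or that $\gamma>0$ and $F\in L^*_{\sigma-1/4}$. Then there is a unique solution with $E_\sigma[f]<\infty$. The function $t\mapsto\|f(t)\|_\sigma$ is continuous, and
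\begin{equation}\label{eq:heat}
E_\sigma[f]^2\le C\Big(\|f(t_0)\|_\sigma^2+\|G\|_{L^2_\sigma}^2+\int_I|\jp{F,f}_\sigma|\,dt\Big).
\end{equation}
\end{lemma}

\begin{proof}
For each $\xi$ this is a one-dimensional heat equation, whose solvability is classical. Because $\Psi_t=-4\theta^E\Psi_y^2$ and the boundary term vanishes,
\[
\frac12\frac d{dt}\|f\|_\sigma^2+\gamma\dot\nu\|f\|_{\sigma+\frac14}^2+4\theta^E\|\Psi_yf\|_\sigma^2
=\jp{F,f}_\sigma-\jp{\theta^Ef_y+G,\,f_y+2\Psi_yf}_\sigma .
\]
Now use $4a^2-2ab+b^2\ge2a^2+\frac12b^2$ with $a=\|\Psi_yf\|_\sigma$ and $b=\|f_y\|_\sigma$, and absorb the term containing $G$. To justify the computation, restrict to $|\xi|\le n$, replace $\Psi$ by $\min\{\Psi,n\}$, and let $n\to\infty$. Continuity follows from the identity.
\end{proof}

\begin{lemma}\label{lem:heat2}
Let $w_t-\theta^Ew_{yy}=h$, with $\partial_y^kw(t_0)$ for $k\le2$ and $\partial_y^kh$ for $k\le1$ in $L^2$. Suppose that either $w=h=0$ or $w_y=0$ at $y=0$, including at the initial time. Then
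\[
E_\sigma[\partial_y^jw]\le C\big(\|\partial_y^jw(t_0)\|_\sigma+\|\partial_y^{j-1}h\|_{L^2_\sigma}\big),\qquad j=1,2 .
\]
In the first case, also $w_{yy}=0$ at $y=0$.
\end{lemma}

\begin{proof}
Extend $w$ and $h$ to $y<0$, as odd functions in the first case and as even functions in the second. The boundary conditions ensure that the assumed regularity and the equation hold on the whole line. Thus $f=\partial_y^jw$ solves the equation of Lemma \ref{lem:heat} with $F=0$ and $G=\partial_y^{j-1}h$. As $f$ and $G$ have opposite parities, one of the two boundary conditions of that lemma holds.
\end{proof}

\section{A priori estimates}

Put $\Theta=\theta+\theta^E$. Replacing $\partial_x$ by $D=D_N$ in \eqref{eq:main} gives
\begin{equation}\label{eq:app}
\left\{
\begin{aligned}
&U_t-\theta^EU_{yy}=\theta U_{yy}+\cN,\qquad \cN:=S-uDU-vU_y,\qquad S:=(0,\Theta u_y^2),\\
&v=\theta_y+\int_0^y(u_y^2-Du),\qquad u=\theta_y=0\ \text{ at }y=0 .
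\end{aligned}
\right.
\end{equation}
For $N=\infty$ this is \eqref{eq:main}. We always take $\|U\|_{0,0}$ to be finite. In Sections 3.1 and 3.2 we assume the following.

\begin{assumption}\label{ass}
$U$ solves \eqref{eq:app} on $I$ with $N<\infty$, and for some $M\ge1$,
\begin{gather}
\sup_I\big(\|U_y\|_s+\|U_{yy}\|_{s-1}\big)+\|U_{yyy}\|_{L^2_{s-1}}\le M,\qquad
\sup_I\|\theta_y\|_s\le\zeta,\label{eq:ass}\\
\dot\nu\ge1+\sn{U_{yy}}_{1,\rho/2}.\label{eq:clock}
\end{gather}
Here $\zeta>0$ is a small constant depending only on $s,\delta,\theta^E$, and $\gamma\ge1$ is large depending on $M$.
\end{assumption}

By Lemma \ref{lem:y} we have $\sn\theta_s\le C\zeta$, and in particular $\Theta\ge\theta^E/2$. Set
\[
Q:=\theta_yU_{yy}+\cN_y=U_{ty}-\Theta U_{yyy}.
\]
The first expression for $Q$ contains at most two normal derivatives of $U$. Lemma \ref{lem:y} and \eqref{eq:p1} therefore give
\begin{equation}\label{eq:coef}
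\|U\|_s+\sn U_s+\sn{U_y}_{s-1}+\|v_y\|_{s-1}+\sn v_{s-1}+\|Q\|_{s-1}\le C_M .
\end{equation}
Next, \eqref{eq:p4} and \eqref{eq:clock} give $\|hU_{yy}\|_{1/4}\le C(\dot\nu\|h\|_{1/4}+\|U_{yyy}\|_{s-1}\|h\|_0)$ for any function $h$. Hence
\begin{equation}\label{eq:Uyy}
\|hU_{yy}\|_{L^*_{1/4}}\le C_ME_0[h].
\end{equation}
This is the only use of \eqref{eq:clock}. Neither \eqref{eq:coef} nor \eqref{eq:Uyy} requires $N<\infty$ or the smallness of $\theta_y$.

\subsection{Estimate on the linearized system}

Let $b$ be a function that vanishes at $y=0$ and satisfies $\|b_y\|_{s-1}\le C_M$, as $v$ does. Then $\sn b_{s-1}\le C_M$. Define
\[
L=\partial_t+uD+b\,\partial_y-\Theta\partial_y^2 .
\]

\begin{proposition}\label{prop:lin}
Let $f=(f_1,f_2)$ and $g$ satisfy
\begin{equation}\label{eq:lin}
Lf+gU_y=F,\qquad g_y+Df_1=\partial_y^2f_2+H,\qquad f_1=\partial_yf_2=g=0\ \text{ at }y=0,
\end{equation}
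with $E_{1/2}[f]$, $E_{1/2}[f_y]$ and $\|H\|_{L^2_{1/2}}$ finite. Then $E_0[f]\le C_M\cD$, where
\[
\cD=\|f_1(t_0)\|_{\frac12}+\|f_2(t_0)\|_0+\gamma^{-1/2}\big(\|F_1\|_{L^*_{1/4}}+\|F_2\|_{L^*_0}+\|H\|_{L^*_0}\big).
\]
\end{proposition}

We begin with the energy estimate for $L$ itself.

\begin{lemma}\label{lem:L}
Let $\sigma\in\{0,\frac12\}$ and $E_\sigma[h]<\infty$. If $Lh=F+G_y$, with $h=0$ or $\Theta h_y+G=0$ at $y=0$, then
\[
E_\sigma[h]\le C\big(\|h(t_0)\|_\sigma+\|G\|_{L^2_\sigma}+\gamma^{-1/2}\|F\|_{L^*_{\sigma-1/4}}\big).
\]
\end{lemma}

\begin{proof}
Apply \eqref{eq:heat} to
\[
h_t=\partial_y(\theta^Eh_y+\theta h_y+G)+F-uDh-(b+\theta_y)h_y .
\]
By \eqref{eq:p3}, $\|\theta h_y\|_{L^2_\sigma}\le C\zeta E_\sigma[h]$. By \eqref{eq:p3}, \eqref{eq:p5} and \eqref{eq:small},
\[
\int_I|\jp{uDh+(b+\theta_y)h_y,h}_\sigma|\,dt\le C_M\gamma^{-1/2}E_\sigma[h]^2 .
\]
Both contributions are absorbed, because $\zeta$ is small and $\gamma$ is large. Finally, $\int_I|\jp{F,h}_\sigma|\,dt\le\gamma^{-1/2}\|F\|_{L^*_{\sigma-1/4}}E_\sigma[h]$.
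\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lin}]
(1) \underline{The auxiliary functions}. Let $\cU$ and $\eta=\int_0^y\cU$ solve
\begin{equation}\label{eq:defU}
\cU_t=\partial_y(\Theta\,\cU_y-\partial_yf_2)-\partial_y(uD\eta+b\,\cU)+Df_1-H,\qquad \cU(t_0)=0,
\end{equation}
with $\Theta\,\cU_y-\partial_yf_2=0$ at $y=0$. This linear problem has a solution with $E_{1/2}[\cU]<\infty$. Indeed,
\[
\|\theta\,\cU_y\|_{\frac12}\le C\zeta\|\cU_y\|_{\frac12},\qquad
\|\partial_y(uD\eta+b\,\cU)\|_{\frac12}\le C_MN\|\cU_y\|_{\frac12}.
\]
So the iteration based on Lemma \ref{lem:heat} has Lipschitz constant $C\zeta+C_MN\tau^{1/2}$ on time steps of length $\tau$, and it is a contraction for small $\tau$.

Integrating \eqref{eq:defU} from $0$ to $y$ gives $L\eta=-g$. Define
\[
\Lambda=(\lambda,\varphi)=f-\eta U_y .
\]
Then $\Lambda(t_0)=f(t_0)$, and $\lambda=\varphi_y=0$ at $y=0$. By \eqref{eq:p3} and Lemma \ref{lem:y},
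\begin{equation}\label{eq:eta}
\|\eta U_y\|_\sigma+\|\partial_y(\eta U_y)\|_\sigma\le C_M\|\cU\|_\sigma,\qquad0\le\sigma\le1 .
\end{equation}
In particular, $E_{1/2}[\Lambda]$ is finite.

(2) \underline{Estimate of $\Lambda$}. When we compute $L(\eta U_y)$, the term $U_yL\eta=-gU_y$ cancels the corresponding term in \eqref{eq:lin}. What remains is
\[
L\Lambda=F-\eta(Q+bU_{yy})-u[D,U_y]\eta+2\Theta\,\cU U_{yy}.
\]
By \eqref{eq:p3} and \eqref{eq:coef}, the two terms containing $\eta$ are bounded in $\|\cdot\|_{1/4}$ by $C_M\|\cU\|_{1/4}$. The last term is covered by \eqref{eq:p3} and \eqref{eq:Uyy}. Hence $\|L\Lambda-F\|_{L^*_{1/4}}\le C_ME_0[\cU]$, and Lemma \ref{lem:L} gives
\begin{equation}\label{eq:Lam}
E_{\frac12}[\lambda]+E_0[\varphi]\le C\cD+C_M\gamma^{-1/2}E_0[\cU].
\end{equation}

(3) \underline{Estimate of $\cU$}. Since $Df_1-u_yD\eta=D\lambda+[D,u_y]\eta$, equation \eqref{eq:defU} reads
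\[
L\cU=D\lambda-H+\big([D,u_y]\eta-b_y\cU+\theta_y\cU_y\big)-\partial_y(\partial_yf_2).
\]
We have $\|D\lambda\|_{-1/4}\le\|\lambda\|_{3/4}$. The three terms in the large parentheses are bounded in $\|\cdot\|_0$ by $C_M\|\cU_y\|_0$. By \eqref{eq:eta} and \eqref{eq:small},
\[
\|\partial_yf_2\|_{L^2_0}\le E_0[\varphi]+C_M\gamma^{-1/2}E_0[\cU].
\]
Lemma \ref{lem:L} with $G=-\partial_yf_2$ therefore gives
\begin{equation}\label{eq:cU}
E_0[\cU]\le C\cD+CE_0[\varphi]+C_M\gamma^{-1/2}\big(E_{\frac12}[\lambda]+E_0[\cU]\big).
\end{equation}
Insert \eqref{eq:Lam} into \eqref{eq:cU}. For large $\gamma$ we get $E_0[\cU]+E_0[\Lambda]\le C\cD$. Since $f=\Lambda+\eta U_y$, the proposition follows from \eqref{eq:eta}.
\end{proof}

\subsection{Estimates on \texorpdfstring{$U$, $U_y$ and $U_{yy}$}{U and its normal derivatives}}

\begin{proposition}\label{prop:U}
Suppose that $E_{s+3/2}[U_y]$ is finite, and put
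\[
\cE=E_{s+1}[U]+E_{s+\frac14}[u_y]+E_s[\theta_y].
\]
Then, for $(w,\sigma)=(u,s+\frac14)$ and for $(w,\sigma)=(\theta,s)$,
\begin{equation}\label{eq:a1}
E_\sigma[w_y]\le C\|w_y(t_0)\|_\sigma+C_M\gamma^{-1/2}\cE .
\end{equation}
Moreover,
\begin{align}
E_{s-1}[U_{yy}]&\le C\|U_{yy}(t_0)\|_{s-1}+C_M\gamma^{-1/2},\label{eq:a2}\\
E_{s+1}[U]&\le C_M\big(\|u(t_0)\|_{s+\frac32}+\|\theta(t_0)\|_{s+1}+\gamma^{-1/2}\cE\big).\label{eq:a3}
\end{align}
\end{proposition}

\begin{proof}
(1) \underline{The nonlinear terms}. Let $W=\|U\|_{s+5/4}+\|U_y\|_{s+1/4}$. By \eqref{eq:small}, $\|W\|_{L^2(I)}\le C\gamma^{-1/2}\cE$. By \eqref{eq:p1} and \eqref{eq:coef},
\begin{equation}\label{eq:S}
\|S\|_\sigma+\|u_y^2\|_\sigma\le C_M\big(\|u_y\|_\sigma+\|\theta\|_\sigma\big),\qquad s\le\sigma\le s+\tfrac32 .
\end{equation}
The formula for $v$ then gives $\sn{v-\theta_y}_{s+1/4}\le C_MW$. For either pair $(w,\sigma)$, \eqref{eq:p1} yields
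\begin{equation}\label{eq:nl}
\begin{aligned}
\|uDU\|_\sigma&\le C\big(\|u\|_\sigma\sn U_s+\sn u_{s-1}\|U\|_{\sigma+1}\big)\le C_MW,\\
\|vU_y\|_\sigma&\le C\big(\|\theta_y\|_\sigma\sn{U_y}_{s-1}+\sn{v-\theta_y}_\sigma\|U_y\|_{s-1}+\sn v_{s-1}\|U_y\|_\sigma\big)\le C_MW,\\
\|\theta w_{yy}\|_\sigma&\le C\big(\sn\theta_{s-1}\|w_{yy}\|_\sigma+\sn\theta_\sigma\|w_{yy}\|_{s-1}\big)\le C\zeta\|w_{yy}\|_\sigma+C_MW .
\end{aligned}
\end{equation}
By \eqref{eq:p2}, the same three bounds hold for the norms $\|\cdot\|_{\sigma-s}$ of $B(u,DU)$, $B(v,U_y)$ and $B(\theta,w_{yy})$.

(2) \underline{Estimates of $U_y$ and $U_{yy}$}. At $y=0$, the equation for $u$ reduces to $\Theta u_{yy}=0$. So the first component of $h=\theta U_{yy}+\cN$ vanishes there, and Lemma \ref{lem:heat2} applies to both $u$ and $\theta$. With $j=1$, \eqref{eq:S} and \eqref{eq:nl}, it gives
\[
E_\sigma[w_y]\le C\|w_y(t_0)\|_\sigma+C\zeta E_\sigma[w_y]+C_M\gamma^{-1/2}\cE,
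\]
which proves \eqref{eq:a1}. For $j=2$ we have $h_y=\theta U_{yyy}+Q$, and hence
\[
\|h_y\|_{L^2_{s-1}}\le C\zeta E_{s-1}[U_{yy}]+C_M|I|^{1/2}.
\]
As $|I|\le\delta/\gamma$, this proves \eqref{eq:a2}.

(3) \underline{Estimate of $U$}. Apply $J$ to \eqref{eq:app}. Then $f=JU$ and $g=Jv$ solve \eqref{eq:lin} with $b=v$, $H=J(u_y^2)$ and
\[
F=f_2U_{yy}-f_1DU+B(\theta,U_{yy})-B(u,DU)-B(v,U_y)+JS .
\]
The first two terms are bounded in $L^*_{1/4}$ by $C_ME_0[f]$, by \eqref{eq:Uyy} and \eqref{eq:p3}. By step (1), the $B$-terms are bounded by $C_M\cE$, in $L^2_{1/4}$ for the first component and in $L^2_0$ for the second. This is where the extra quarter of a derivative on $u_y$ is used. Finally, $JS$ has no first component, and \eqref{eq:S} bounds $JS$ and $H$ in $L^2_0$ by $C_M\cE$. Proposition \ref{prop:lin} now gives \eqref{eq:a3}.
\end{proof}

\subsection{Estimate on the difference of two solutions}

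\begin{proposition}\label{prop:diff}
Let $U$ and $U'$ solve \eqref{eq:app} on $[0,T]$ with $D=D_N$ and $D'=D_{N'}$, where $N<\infty$ and $N\le N'\le\infty$. Suppose that, for a constant radius $r\in(0,\delta]$, $U$ satisfies both bounds in \eqref{eq:ass} and $U'$ satisfies the first. Then there is $\tau=\tau(M,r)>0$ such that, for $0\le t_0\le t\le\min\{t_0+\tau,T\}$,
\[
\|(U-U')(t)\|_{0,0}\le C_M\big(\|(U-U')(t_0)\|_{\frac12,r}+N^{-1}\big).
\]
\end{proposition}

\begin{proof}
Take $\rho=r-\gamma\nu$, with $\nu(t_0)=0$ and $\dot\nu=1+\sn{U_{yy}}_{1,r}+\sn{U'_{yy}}_{1,r}$. By Lemma \ref{lem:y}, $\nu(t)\le C_M(t-t_0)^{1/2}$. So once $\gamma=\gamma(M)$ is fixed, $\rho$ stays nonnegative for a time $\tau(M,r)$. On that interval $U$ satisfies Assumption \ref{ass}, and \eqref{eq:coef}, \eqref{eq:Uyy} hold for $U'$ as well.

The differences $f=U-U'$ and $g=v-v'$ solve \eqref{eq:lin} with $b=v'$ and
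\begin{align*}
F&=f_2U'_{yy}-f_1DU'-u'(D-D')U'+\big(0,\ f_2u_y^2+\Theta'(u_y+u_y')\partial_yf_1\big),\\
H&=(u_y+u_y')\partial_yf_1-(D-D')u' .
\end{align*}
The finiteness conditions of Proposition \ref{prop:lin} follow from \eqref{eq:ass}. The symbol of $D-D'$ is at most $\xi^2/N$ in absolute value, so $\|(D-D')U'\|_{1/4}\le C_M/N$. Together with \eqref{eq:p3} and \eqref{eq:Uyy}, this gives
\[
\|F_1\|_{L^*_{1/4}}+\|F_2\|_{L^*_0}+\|H\|_{L^*_0}\le C_M\big(E_0[f]+N^{-1}\big).
\]
Apply Proposition \ref{prop:lin}, and choose $\gamma$ large enough to absorb $E_0[f]$.
\end{proof}

\section{Proof of the main result}

We first solve the approximate problems on a common time interval.

\begin{theorem}[Uniform estimate]\label{thm:unif}
Under the hypotheses of Theorem \ref{thm:main}, there are $M,\gamma_0,T>0$ with the following property. For every finite $N\ge8$, the system \eqref{eq:app} has a solution $U^N$ on $[0,T]$ with data $U_0$. It satisfies \eqref{eq:ass} with the radius
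\begin{equation}\label{eq:rhoN}
\rho_N=\Big(1-\frac1N\Big)\delta-\gamma_0\nu_N\ge\frac{3\delta}4,\qquad
\nu_N(t)=\int_0^t\big(1+\sn{U^N_{yy}}_{1,\delta/2}\big)\,dt',
\end{equation}
and $\sum_{j=0}^2E_{s+1-j}[\partial_y^jU^N]$ is bounded independently of $N$.
\end{theorem}

For fixed $N$ no tangential derivative is lost, and local existence is a fixed point argument.

\begin{lemma}\label{lem:loc}
Let $N<\infty$, $M\ge1$, and let the radius be a constant $r\in[0,\delta]$. Suppose that data are given at time $t_0$ with $\|U\|_{0,0}<\infty$, $u=\theta_y=0$ at $y=0$, and
\[
\|U_y\|_{s-1}+\|U_{yy}\|_{s-1}\le M,\qquad\|\theta_y\|_{s-1}\le\zeta .
\]
Then, for some $\tau=\tau(M,N)>0$, the system \eqref{eq:app} has a solution on $[t_0,t_0+\tau]\cap[0,1]$ with $E_{s-1}[\partial_y^jU]<\infty$ for $j=0,1,2$.
\end{lemma}

\begin{proof}
Consider the complete metric space of functions $h=(h_1,h_2)$ such that $h_1=0$ at $y=0$ and
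\[
p(h):=\tau^{-1/4}\|h\|_{L^2_{s-1}}+\|h_y\|_{L^2_{s-1}}\le M .
\]
Let $U$ solve $U_t-\theta^EU_{yy}=h$ with the given data and boundary conditions, and put $\Gamma h=\theta U_{yy}+\cN$. By Lemma \ref{lem:heat2}, with $\gamma=0$, the first component of $\Gamma h$ vanishes at $y=0$, and
\[
E_{s-1}[U_y]+E_{s-1}[U_{yy}]\le CM,\qquad \sup\sn\theta_{s-1}\le C(\zeta+\tau^{1/4}M).
\]
If $\tilde U$ corresponds to $\tilde h$, the same lemma gives
\[
E_{s-1}[U_y-\tilde U_y]\le C\tau^{1/4}p(h-\tilde h),\qquad E_{s-1}[U_{yy}-\tilde U_{yy}]\le Cp(h-\tilde h).
\]
Now $\partial_y\Gamma h=\theta U_{yyy}+Q$, with $Q=\theta_yU_{yy}+\cN_y$. Since $D$ is bounded, \eqref{eq:p1} shows that at each time $\Gamma h$ and $Q$ are continuous polynomial functions of $U$, from the norm $\|U_y\|_{s-1}+\|U_{yy}\|_{s-1}$ to the norm $\|\cdot\|_{s-1}$. Therefore
\[
p(\Gamma h)\le C\zeta M+C_{M,N}\tau^{1/4},\qquad
p(\Gamma h-\Gamma\tilde h)\le\big(C\zeta+C_{M,N}\tau^{1/4}\big)\,p(h-\tilde h).
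\]
For small $\zeta$ and $\tau$, the map $\Gamma$ is a contraction. Its fixed point gives the solution.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unif}]
We drop the index $N$ and take $\gamma=\gamma_0$.

(1) \underline{Improvement of the assumption}. Since $u_0=0$ at $y=0$, an integration by parts and Lemma \ref{lem:y} give, at radius $\delta$,
\[
\|\partial_yu_0\|_{s+\frac14}^2=-\jp{u_0,\partial_y^2u_0+2\Psi_y\partial_yu_0}_{s+\frac14}
\le C\|u_0\|_{s+\frac32}\|\partial_y^2u_0\|_{s-1}\le CK^2 .
\]
Suppose that \eqref{eq:ass} and $\rho\ge\delta/2$ hold on $[0,t_1]$, and that $E_{s+3/2}[U_y]$ is finite there. Condition \eqref{eq:clock} holds because $\rho\le\delta$. Adding \eqref{eq:a1} and \eqref{eq:a3}, we get $\cE\le C_MK$ for large $\gamma_0$. By \eqref{eq:a1} and \eqref{eq:a2}, the two left sides in \eqref{eq:ass} are then at most
\[
C_0K+C_M\gamma_0^{-1/2}(1+K)\qquad\text{and}\qquad C_0\epsilon+C_M\gamma_0^{-1/2}K,
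\]
where $C_0\ge1$ depends only on $s,\delta,\theta^E$. Fix
\[
\epsilon=\min\{\zeta/(4C_0),\theta^E/2\},\qquad M=4C_0K+1,
\]
and then fix $\gamma_0$ so large that these two bounds are at most $M/2$ and $\zeta/2$. By Lemma \ref{lem:y}, $\nu(t)\le t+CM\sqrt t$. Fix $T\le1$ with $\gamma_0(T+CM\sqrt T)\le\delta/8$. For $t_1\le T$ we then have the improved bounds
\begin{equation}\label{eq:impr}
\text{\eqref{eq:ass} with $M/2$ and $\zeta/2$ in place of $M$ and $\zeta$},\qquad\rho\ge3\delta/4 .
\end{equation}

(2) \underline{Continuation}. Call $t_0\in[0,T]$ \emph{good} if there is a solution on $[0,t_0]$ that satisfies \eqref{eq:impr}, and whose norms in \eqref{eq:ass} remain finite at the radius $\rho+\kappa$ for some $\kappa>0$. The time $0$ is good, since $\rho(0)<\delta$.

Let $t_0$ be good. For small $\kappa$, the function $U(t_0)$ satisfies the hypotheses of Lemma \ref{lem:loc} at the radius $\rho(t_0)+\kappa$. So the solution extends for a time $\tau(M,N)$ that does not depend on $t_0$. We have $\rho(t)\le\rho(t_0)$ for $t\ge t_0$. Hence the norms of the extended solution are finite for every Sobolev index at the radius $\rho+\kappa/2$. By Lemmas \ref{lem:heat} and \ref{lem:heat2}, the quantities in \eqref{eq:ass} depend continuously on the end time. Step (1) and a continuity argument now show that $\min\{t_0+\tau,T\}$ is good.

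After finitely many steps, $T$ is good. The uniform bound follows from $\cE\le C_MK$ and \eqref{eq:a2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(1) \underline{Convergence and uniqueness}. Let $U'$ be either $U^{N'}$ with $N'\ge N$, or a solution of \eqref{eq:main} on $[0,T']$ as in the uniqueness statement. Proposition \ref{prop:diff} applies to $U^N$ and $U'$, for some fixed $r\in(0,\delta/2]$ and after enlarging $M$ if necessary. Splitting the frequencies at $|\xi|=n$ gives
\[
\|U^N-U'\|_{\frac12,r}\le C_n\|U^N-U'\|_{0,0}+C_M/n\qquad\text{for every }n\ge1 .
\]
The two solutions have the same data. Applying Proposition \ref{prop:diff} on finitely many consecutive intervals of length $\tau$, we obtain
\[
\sup_t\|U^N-U'\|_{0,0}\to0\qquad\text{as }N\to\infty,
\]
uniformly in $N'$ in the first case. Thus $U^N$ converges in this norm to a limit $U$, and every solution in the uniqueness class equals $U$.

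(2) \underline{Passage to the limit}. The uniform bounds at the radius $3\delta/4$ are inherited by $U$, and they imply $\sup_t\|U^N-U\|_{2,\delta/2}\to0$. The Gagliardo--Nirenberg inequality in $y$ gives
\[
\sn{\partial_y^jf}_{1,\delta/2}^6\le C\|f\|_{1,\delta/2}\Big(\sum_{k=0}^3\|\partial_y^kf\|_{1,\delta/2}\Big)^5,\qquad j\le2 .
\]
Hence $\sn{\partial_y^j(U^N-U)}_{1,\delta/2}\to0$ in $L^2(0,T)$ for $j\le2$. Also $D_NU^N\to U_x$ in $L^2$, and $U^N,U^N_y$ are uniformly bounded. So we may pass to the limit in \eqref{eq:app} and in its boundary conditions, and $U$ solves \eqref{eq:main}. Moreover, $\rho_N$ converges uniformly to
\[
\rho=\delta-\gamma_0\nu\ge\frac{3\delta}4,\qquad\nu(t)=\int_0^t\big(1+\sn{U_{yy}}_{1,\delta/2}\big)\,dt' .
\]
By weak lower semicontinuity and Fatou's lemma, \eqref{eq:class} holds with the radius $\rho(t)$.

(3) \underline{The function $\mu$}. It remains to show that the radius given by \eqref{eq:mu} does not exceed $\rho$. By Lemma \ref{lem:y} and \eqref{eq:G}, there is $C_1$ such that $\dot\nu(t)\le C_1\cG(t,r)$ for $\delta/2\le r\le\rho(t)$. Take $\gamma=C_1\gamma_0$. By step (2) and \eqref{eq:G}, the function $\cG(t,\rho(t))$ is integrable. Decrease $T$ so that
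\[
\gamma\int_0^T\cG(t,\rho(t))\,dt\le\delta/2 .
\]
For $r\le\rho(t)$, the function $\cG(t,r)$ is continuous and nondecreasing in $r$. Carath\'eodory's existence theorem therefore gives a solution on $[0,T]$ of
\[
\dot r=-\gamma\,\cG\big(t,\min\{r,\rho(t)\}\big),\qquad r(0)=\delta,
\]
and $r\ge\delta/2$. Then $\dot r\le-\gamma_0\dot\nu=\dot\rho$, so $r\le\rho$ and the minimum equals $r$. Thus $\mu=(\delta-r)/\gamma$ solves \eqref{eq:mu}, and \eqref{eq:class} holds with the radius $r(t)$.
\end{proof}

\end{document}
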